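\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,stmaryrd}
\usepackage[margin=1in]{geometry}

\newcommand{\bi}[1]{\textbf{\textit{#1}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\oH}{\overline{H}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Integral Duality and Realization]{Integral Duality and Realization of Algebraic Intersection Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Geske's existence and duality theorem for algebraic intersection spaces from fields to principal ideal domains, in all dimensions and for all perversities. Every local approximation has a canonical dual, and duality is given by an explicit chain map. For Witt spaces we find the exact obstruction to self-duality. Over $\Z$ it is a linking form in dimension $4l$, a parity in dimension $4l+1$, and absent otherwise. We next show that every compact complex algebraic variety, normal or not, has a self-dual rational algebraic intersection space that is realized in \v{C}ech cohomology by a compact metrizable space, obtained by puncturing a space with cup product duality. Examples show that realization fails in positive characteristic, fails for real analytic Witt spaces, and cannot be achieved by topological intersection approximations.
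\end{abstract}
\maketitle

\section{Introduction}

Poincar\'e duality fails for most singular spaces. Intersection homology repairs it by restricting the chains, and Banagl's intersection spaces \cite{Ba} repair it by altering the space near its singular set. The second method yields cup products, but for non-isolated singularities it requires hypotheses on the link bundles \cite{BaC}, \cite{AF}. Geske \cite{Ge} removed these hypotheses by working with chain complexes.

Let $X$ be a compact oriented analytic pseudomanifold of dimension $n$, and $T$ a tubular neighborhood of its singular set. Geske selects a chain map $f$ into $C_\bullet(\partial T)$, called an approximation, and cones it off in $C_\bullet(X-T^\circ)$ to obtain the \bi{algebraic intersection space} $I_fX$. For approximations $f$ and $g$ of complementary perversities over a field, he constructs non-canonical isomorphisms:
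\[
H^i(I_fX)\cong H_{n-i}(I_gX)
\]
provided certain local duality obstructions vanish \cite[Theorem 5.1]{Ge}. He proves that this can be arranged, with $f=g$, when $X$ is a Witt space of even dimension \cite[Theorem 4.10]{Ge}, and he identifies the resulting signature \cite[Theorem 7.5]{Ge}. He leaves open whether the theory has a topological or a sheaf-theoretic counterpart.

The closest results on those questions concern special stratifications. Klimczak \cite{Kl1} completes intersection spaces to rational Poincar\'e duality spaces for isolated singularities with simply connected links. Wrazidlo \cite{Wr} does so in depth one, assuming equivariant Moore approximations and a Hurewicz condition. Self-dual sheaf complexes are constructed in \cite{AEF} for compatibly trivialized link bundles. The integral question has been studied for intersection homology, where duality over $\Z$ requires either a condition on the links \cite{GS} or perversities that keep track of torsion \cite{Fr}.

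This paper first proves Geske's theorem over any principal ideal domain, for all perversities and dimensions. Every approximation $f$ has a canonical dual $f^\vee$, and an explicit chain map gives duality between $I_fX$ and $I_{f^\vee}X$, with no condition on torsion (Theorem \ref{duality}). For a Witt space we determine exactly when some $f$ is its own dual (Theorem \ref{selfdual}). Over $\Z$ the answer is:
\begin{enumerate}[-]
\item always, if $n\equiv 2,3 \pmod 4$;
\item if and only if the middle linking form of $\partial T$ has a metabolizer, if $n\equiv 0\pmod 4$;
\item if and only if the intersection form of $\partial T$ is even, if $n\equiv 1\pmod 4$.
\end{enumerate}

We then turn to topology. For every compact complex algebraic variety of pure dimension, with no hypothesis on normality, depth or fundamental groups, a self-dual rational algebraic intersection space is realized by a compact metrizable space containing $X-T^\circ$. This space is obtained by puncturing and pinching one whose cohomology ring satisfies Poincar\'e duality (Theorem \ref{realization}). The cohomology here is \v{C}ech cohomology. We make no claim about the singular homology of these spaces, and we do not know whether finite complexes suffice for every variety.

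Section \ref{Motivation} explains the two changes we make to Geske's framework, and Section \ref{Preliminary} proves the general lemmas behind them.

Section \ref{Local} carries out the local construction and settles self-duality. Section \ref{Global} proves global duality, lists all Betti numbers that an algebraic intersection space can have, and constructs the realization.

Section \ref{Examples} shows that both obstructions occur, and that realization fails in positive characteristic and for real analytic Witt spaces. It also exhibits a projective surface none of whose approximations comes from a space or from a complex of sheaves. Section \ref{Pairing} constructs a unimodular middle pairing and computes its Witt class.

\section{Motivation}\label{Motivation}

Let $Z^{\bar p}_*$ be the image of $H_*(\partial T)\to IH^{\bar p}_*(T)$. Geske requires an approximation $A_\bullet\to C_\bullet(\partial T)$ to induce an isomorphism $H_*(A_\bullet)\cong Z^{\bar p}_*$. Over $\Z$ this requirement is not preserved by duality. If $T$ is the cone on $\R P^3$ and $\bar p$ is the middle perversity, it forces $A_\bullet$ to contain the group $H_1(\R P^3)=\Z/2$, and then the dual approximation omits it. We therefore require an isomorphism only modulo torsion, and let the linking form divide the torsion between an approximation and its dual.

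A topological intersection approximation in the sense of \cite{Ge} is a continuous map $A\to\partial T$ inducing an approximation on chains. The kernel of $H^*(\partial T)\to H^*(A)$ is then an ideal, and Example \ref{surface} shows that no suitable ideal need exist. We instead glue in a space that \textit{receives} a map from $\partial T$, so that only a subalgebra is needed. For algebraic varieties the weights of mixed Hodge theory supply one. It need not be simply connected or nilpotent, which is why we realize it by an inverse limit of finite complexes.

\section{Preliminary Results}\label{Preliminary}

\subsection{Complexes and Cones}
Let $R$ be a principal ideal domain with fraction field $k$. We allow $R=k$. Complexes of $R$-modules are bounded, free and finitely generated, and $\oH$ denotes (co)homology modulo torsion. Homotopy classes of chain maps sit in an exact sequence:
\begin{equation}\label{uct}
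0\to\prod_r\Ext(H_rA,H_{r+1}A')\to[A,A']\to\prod_r\Hom(H_rA,H_rA')\to0.
\end{equation}
For a chain map $g:A_\bullet\to C_\bullet$ we write its cone and the dual complex as:
\begin{align*}
C_r(g)&=C_r\oplus A_{r-1}, & \partial(c,\alpha)&=(\partial c+g\alpha,-\partial\alpha),\\
C^i(g)&=C^i\oplus A^{i-1}, & \delta(u,a)&=(\delta u,g^*u-\delta a).
\end{align*}
Chains of a compact manifold are simplicial chains for a fixed ordered triangulation. Signs are chosen so that $\partial(u\cap c)=\delta u\cap c+(-1)^{|u|}u\cap\partial c$ and $\langle u\cup v,c\rangle=\langle u,v\cap c\rangle$.

\subsection{Duals of Chain Maps}
Let $N$ be a closed oriented $(n-1)$-manifold with fundamental cycle $\nu$. It has nonsingular intersection and linking pairings:
\[
\oH_i(N)\times\oH_{n-1-i}(N)\to R,\qquad \Tors H_i(N)\times\Tors H_{n-2-i}(N)\to k/R.
\]
We write $\perp$ for annihilators under either.

A chain map $f:A_\bullet\to C_\bullet(N)$ is \bi{primitive} if $f_*$ is injective and its image $S(f)$ in $\oH_*(N)$ is a direct summand. We then let $P(f)$ be the torsion submodule of $\im f_*$. The \bi{dual} of $f$ is the chain map:
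\[
f^\vee:C^{n-1-\bullet}(f)\to C_\bullet(N),\qquad f^\vee(u,a)=u\cap\nu.
\]
This construction, like the gluing in Theorem \ref{duality}, is modelled on Ranicki's algebraic Poincar\'e pairs \cite{Ra}.

Let $\Phi$ be a homotopy inverse of $-\cap\nu$. A chain map $g:A'_\bullet\to C_\bullet(N)$ is \bi{orthogonal} to $f$ if $f^*\Phi g:A'_\bullet\to A^{n-1-\bullet}$ is null-homotopic. Equivalently, $g\otimes f$ pulls the diagonal class in $H^{n-1}(N\times N)$ back to zero. Exchanging the factors preserves that class up to sign, so orthogonality is symmetric. We call $(f,g)$ a \bi{dual pair} if $g\simeq f^\vee e$ for a homotopy equivalence $e$.

\begin{lem}\label{dual}
Let $f$ and $g$ be primitive.
\begin{enumerate}[(i)]
\item $f^\vee$ is primitive, with $S(f^\vee)=S(f)^\perp$ and $P(f^\vee)=P(f)^\perp$.
\item $(f,g)$ is a dual pair if and only if $g$ is orthogonal to $f$, $S(g)=S(f)^\perp$ and $P(g)=P(f)^\perp$.
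\end{enumerate}
\end{lem}
\begin{proof}
Compare the universal coefficient sequences:
\[
0\to\Ext(H_{i-1},R)\to H^i\to\Hom(H_i,R)\to0
\]
of $N$ and $A_\bullet$. The map on $\Ext$ is onto because $f_*$ is injective, and the map on $\Hom$ is onto because $S(f)$ is a summand. Since $\Ext(H,R)=\Hom(\Tors H,k/R)$, Poincar\'e duality identifies their kernels with $P(f)^\perp$ and $S(f)^\perp$. By the snake lemma $f^*$ is onto in cohomology, so that $H^*(f)=\ker f^*$, and there is an exact sequence:
\[
0\to P(f)^\perp\to\ker f^*\to S(f)^\perp\to0.
\]
This proves (i).

The exact triangle $C^\bullet(f)\to C^\bullet(N)\to A^\bullet$ shows that $g$ is orthogonal to $f$ if and only if $g\simeq f^\vee e$ for some chain map $e$. In that case $\im g_*\subset\im f^\vee_*$, and $e$ is an equivalence exactly when the two images coincide. They coincide exactly when their torsion submodules and their images in $\oH_*(N)$ do.
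\end{proof}

\subsection{Realizing Differential Graded Algebras}
In this subsection coefficients are rational. A cdga is a non-negatively graded commutative differential graded algebra, and $\Omega(-)$ denotes Sullivan's polynomial forms. The next lemma interleaves Sullivan's realization by principal fibrations with passage to finite skeleta.

\begin{lem}\label{compactum}
Let $N$ be a connected finite complex. Let $\beta:B\to\Omega(N)$ be a morphism of cdgas that is injective on cohomology, with image $\Lambda\subset H^*(N)$. Then $N$ embeds in a finite-dimensional compact metrizable space $F$ such that $\check H^*(F)\to H^*(N)$ is injective with image $\Lambda$.
\end{lem}
\begin{proof}
After tensoring $B$ with a contractible cdga we may assume $\beta$ is onto. Put $e=\dim N+2$, so that $H^i(\ker\beta)=0$ for $i\geq e$. Call a connected finite complex $W\supset N$ of dimension at most $e$ \textit{good} if:
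\begin{enumerate}[-]
\item $H^1(W)\to H^1(N)$ is injective, and
\item there are a Sullivan model $\phi:\calM\to\Omega(W)$ and a morphism $\psi:\calM\to B$ with $\beta\psi=\phi|_N$.
\end{enumerate}
The cone on $N$ is good. For any good $W$ the image of $H^*(W)$ lies in $\Lambda$.

Suppose $W$ is good, $r\geq1$, $x\in\calM^{r+1}$ is a cocycle, and $b\in B^r$ satisfies $db=\psi x$. If $r=1$, assume either that $[x]\neq0$, or that $x=0$ and $[\beta b]$ does not extend over $W$. We construct a good $W'$ and a map $W'\to W$, equal to the identity on $N$, such that $[\phi x]$ pulls back to zero and, if $x=0$, the class $[\beta b]$ extends over $W'$.

The pair $(\phi x,\beta b)$ represents a class in $H^{r+1}(W,N)$. Since $W$ is finite, we may scale $x$ and $b$ by a positive integer so that this class is integral. Represent it by a map $c:(W,N)\to(K(\Z,r+1),*)$. Let $W''\to W$ be the pullback of the path fibration, and lift $N$ to $W''$ by the constant path.

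Let $\xi$ be a form representing the fundamental class of $K(\Z,r+1)$, and $\eta$ a primitive of $\xi$ on the path space. The relative cocycles $(\phi x,\beta b)$ and $(c^*\xi,0)$ are cohomologous, and $\Omega(W)\to\Omega(N)$ is onto. Hence there is $y\in\Omega^r(W)$ with:
\[
\phi x=c^*\xi+dy,\qquad y|_N=\beta b.
\]
Adjoin to $\calM$ a free generator $v$ of degree $r$ with $dv=x$, and set $\phi v=\eta+y$ and $\psi v=b$. The equation $\beta\psi=\phi|_N$ persists. On the fiber $K(\Z,r)$ the form $\phi v$ represents the fundamental class, and $\pi_1(W)$ acts trivially on the cohomology of the fiber. By the Hirsch lemma \cite[Theorem 20.3]{Ha} we have obtained a Sullivan model of $W''$. The assumption made for $r=1$ ensures that $H^1(W'')\to H^1(N)$ is injective.

The base is finite and the fiber has finite type, so we may replace $W''$, relative to $N$, by a CW complex with finite skeleta. Let $W'$ be its $e$-skeleton. The map $H^i(W'')\to H^i(W')$ is bijective for $i<e$ and injective for $i=e$. A Sullivan model of $W'$ is therefore obtained by successively adjoining generators $z$ of degree at least $e$. To extend $\psi$ over $z$, choose $b'\in B$ with $\beta b'=\phi z|_N$. Then $\psi(dz)-db'$ is a cocycle of $\ker\beta$ of degree greater than $e$, so it equals $db''$ with $b''\in\ker\beta$. Set $\psi z=b'+b''$. This shows that $W'$ is good.

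Now start from the cone on $N$. Finitely many steps with $x=0$ give a good $W_0$ whose cohomology maps onto $\Lambda$. Given $W_s$, the kernel of $H^*(W_s)\to H^*(N)$ is finite-dimensional and lies in degrees at least two. If a cocycle $x$ represents a class vanishing on $N$, then $\psi x$ is exact, because $\beta$ is injective on cohomology. So finitely many steps give a good $W_{s+1}\to W_s$ that kills this kernel.

Let $F=\varprojlim W_s$. It is compact, metrizable, of dimension at most $e$, and contains $N$. Continuity of \v{C}ech cohomology gives $\check H^*(F)=\varinjlim H^*(W_s)=\Lambda$.
\end{proof}

\section{Local Construction}\label{Local}

\subsection{Denotations and Assumptions}
From now on $X$ is as in \cite[Section 4.1]{Ge}: a compact subvariety of a real analytic manifold that is an oriented $n$-dimensional pseudomanifold, with a pseudomanifold tubular neighborhood $T$ of its singular set $\Sigma$. We assume $\Sigma\neq\emptyset$. Put $M=X-T^\circ$ and $N=\partial T=\partial M$, and let $(\bar p,\bar q)$ be complementary perversities. Coefficients are in $R$ unless specified. Define:
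\[
Z_i^{\bar p}=\im\left[H_i(N)\to IH_i^{\bar p}(T)\right],\qquad
V_i^{\bar p}=\ker\left[\oH_i(N)\to IH_i^{\bar p}(T;k)\right].
\]
Then $\oH_*(N)/V^{\bar p}=Z^{\bar p}/\Tors$ is free. Lefschetz duality for $T$ over $k$, in the form \cite[Lemma 4.2]{Ge}, says:
\begin{equation}\label{perp}
V^{\bar q}=(V^{\bar p})^\perp .
\end{equation}

\subsection{Approximations and Their Duals}
A \bi{$\bar p$ approximation over $R$} is a chain map $f:A_\bullet\to C_\bullet(N)$ that is injective on homology and induces an isomorphism $\oH_*(A_\bullet)\cong Z^{\bar p}/\Tors$. Equivalently, $f$ is primitive and $\oH_*(N)=S(f)\oplus V^{\bar p}$. Over a field this is Geske's definition. In general $f\otimes k$ is an approximation in his sense.

\begin{prop}[Existence]\label{exist}
A $\bar p$ approximation over $R$ exists, and the dual of any $\bar p$ approximation is a $\bar q$ approximation. Over a field, a $\bar p$ approximation and a $\bar q$ approximation form a dual pair if and only if their local duality obstructions vanish.
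\end{prop}
\begin{proof}
For existence, lift a basis of a complement of $V^{\bar p}$ to cycles. If $\oH_*(N)=S(f)\oplus V^{\bar p}$, then taking annihilators gives $\oH_*(N)=S(f^\vee)\oplus V^{\bar q}$, by Lemma \ref{dual} and (\ref{perp}).

By \cite[Proposition 4.7]{Ge}, the obstructions for $(f,g)$ over a field vanish if and only if $S(g)\subset S(f)^\perp$. Both sides are complements of $V^{\bar q}$, so this means equality. Over a field orthogonality is detected on homology, and Lemma \ref{dual} (ii) applies.
\end{proof}

\subsection{Self-Duality}
Suppose $X$ is a Witt space over $k$. The two middle perversities give the same submodule $V$, with $V^\perp=V$, and hence the same approximations. We call these \bi{Witt approximations}, and call $f$ \bi{self-dual} if $(f,f)$ is a dual pair.

A \bi{metabolizer} of a linking form is a submodule equal to its annihilator. A $(-1)^m$-symmetric form is \bi{even} if every $x\cdot x$ has the form $r+(-1)^mr$ with $r\in R$.

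\begin{thm}\label{selfdual}
Let $X$ be a Witt space over $k$.
\begin{enumerate}[(i)]
\item If $n=2m$, a self-dual Witt approximation over $R$ exists if and only if the linking form on $\Tors H_{m-1}(N)$ has a metabolizer.
\item If $n=2m+1$, one exists if and only if the intersection form on $\oH_m(N)$ is even.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose $f$ is self-dual. By Lemma \ref{dual}, $P(f)=P(f)^\perp$ and $S(f)=S(f)^\perp$. In case (i), $P_{m-1}(f)$ is a metabolizer. In case (ii), write $x\in\oH_m(N)$ as $s+v$ with $s\in S(f)$ and $v\in V$. Then $x\cdot x=s\cdot v+(-1)^ms\cdot v$.

For the converse we first find a graded complement $S$ of $V$ with $S^\perp=S$. For $2i<n-1$ choose any complement $S_i$ of $V_i$, and let $S_{n-1-i}$ be its annihilator. This leaves only degree $m$ in case (ii). There take a basis $v_a$ of $V_m$ and elements $s_a$ with $s_a\cdot v_b=\delta_{ab}$. The $s_a$ span a complement of $V_m$, since $V^\perp=V$. Evenness lets us write $s_a\cdot s_b=g_{ab}+(-1)^mg_{ba}$ with $g_{ab}\in R$. The elements $s_b-\sum_ag_{ab}v_a$ then span an isotropic complement $S_m$, which equals its annihilator by rank.

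Next define $P\subset\Tors H_*(N)$ by:
\[
P_i=\begin{cases}0&\text{if }2i<n-2,\\ \text{a metabolizer}&\text{if }2i=n-2,\\ \Tors H_i(N)&\text{if }2i>n-2.\end{cases}
\]
Then $P^\perp=P$. It remains to realize $S$ and $P$ by a chain map orthogonal to itself.

Regard $\oH_*(N)$ as a complex with zero differential, and lift it to cycles by a chain map $j:\oH_*(N)\to C_\bullet(N)$. The map $j^\vee$ is orthogonal to $j$, and by Lemma \ref{dual} it induces an isomorphism onto $\Tors H_*(N)$. Choose a complex $A'_\bullet$ with homology $P$. By (\ref{uct}) there is a chain map $f':A'_\bullet\to C_\bullet(N)$ that factors through $j^\vee$ and induces the inclusion of $P$. Set:
\[
f=j|_S+f':S\oplus A'_\bullet\to C_\bullet(N).
\]
This is a Witt approximation with $S(f)=S$ and $P(f)=P$. Its two summands are orthogonal to each other, and $j|_S$ is orthogonal to itself because $S$ is isotropic.

Consider finally $(f')^*\Phi f'$. Its source has homology only in degrees $r$ with $2r\geq n-2$. Its target has homology $\Ext(P_{n-2-r},R)$ in degree $r$, which vanishes unless $2r\leq n-2$. So all $\Ext$ terms of (\ref{uct}) vanish, and the only possible $\Hom$ term has $2r=n-2$. That term is the linking form restricted to the metabolizer, which is zero. Thus $f$ is orthogonal to itself, and it is self-dual by Lemma \ref{dual}.
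\end{proof}

\begin{cor}\label{cases}
Let $X$ be a Witt space over $k$.
\begin{enumerate}[(i)]
\item Over $R=k$ a self-dual Witt approximation exists, except exactly when $k$ has characteristic two, $n=2m+1$, and the Wu class $v_m(N)$ is nonzero.
\item Over $R=\Z$ one exists whenever $n\equiv2,3\pmod4$. For $n\equiv0\pmod 4$ one exists if and only if the Witt class of the rational intersection form of $M$ lies in $W(\Z)\subset W(\Q)$.
\end{enumerate}
\end{cor}
\begin{proof}
Over a field there is no torsion. Every form is even if $2$ is invertible, and in characteristic two evenness means $v_m(N)=0$. This proves (i).

Let $R=\Z$. If $n\equiv3$, the intersection form is skew, hence even.

If $n=4l+2$, the group $G=\Tors H_{2l}(N)$ has the form $G'\oplus G'$ or $G'\oplus G'\oplus\Z/2$ \cite{Br}. The second case occurs exactly when the Stiefel--Whitney number $w_2w_{4l-1}[N]$ is nonzero \cite{LMP}. Since $N$ bounds, $|G|$ is a square. Take $P\subset G$ maximal with $P\subset P^\perp$. The linking form $\lambda$ is skew, so $x\mapsto\lambda(x,x)$ is a homomorphism $P^\perp/P\to\frac12\Z/\Z$, and it is injective by maximality. As $|G|=|P|^2\,|P^\perp/P|$, we get $P=P^\perp$.

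If $n=4l$, we use the following facts from \cite{AHV}. There is a homomorphism $W(\Q)\to W(\Q/\Z)$ with kernel $W(\Z)$. It sends the intersection form of $M$ to the linking form of $N$, up to sign. A linking form has Witt class zero if and only if it has a metabolizer.
\end{proof}

\subsection{Weights}
Over a field, let $Z^*\subset H^*(N)$ be the annihilator of $V^{\bar p}$, that is, the image of $IH^*_{\bar p}(T)$. The subspaces $K=\ker f^*$, for $f$ a $\bar p$ approximation, are exactly the graded complements of $Z^*$. A Witt approximation is self-dual if and only if $K^\perp=K$ under the cup product pairing.

In the rest of this subsection $X$ is a complex algebraic variety and $R=\Q$. Let $\pi:Y\to X$ be a resolution that is an isomorphism over $X-\Sigma$ and for which $\Delta=\pi^{-1}\Sigma$ is a simple normal crossing divisor. Then $N$ is the link of $\Delta$ in $Y$. We use two results of Hodge theory.
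\begin{enumerate}[(a)]
\item For each component $N_\alpha$ of $N$, the cdga $\Omega(N_\alpha)$ is weakly equivalent to the rational part of a multiplicative mixed Hodge complex. The maps $H^i(\Delta)\to H^i(N)\to H^{i+1}_c(X-\Sigma)$ are morphisms of mixed Hodge structures. See \cite{DH} and \cite[Chapter 6]{PS}. The complex is obtained from the tensor product of the mixed Hodge complexes of sheaves for $Y-\Delta$ and $\Delta$, whose commutative rational versions are constructed in \cite{Na}.
\item The rational part of a multiplicative mixed Hodge complex is weakly equivalent to a cdga with a second grading, by weight, that is compatible with the product, is preserved by $d$, and splits the weight filtration on cohomology. This goes back to \cite{Mo}. It follows, with no nilpotence hypothesis, from the rectification and monoidal splitting theorems of \cite[Sections 2--5]{CH}.
\end{enumerate}
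Weights were used to control cup products on links in \cite{DH}, and to study intersection spaces of isolated singularities in \cite{Kl2}. The truncation below is a shifted form of the one in \cite[Section 2]{CH}.

\begin{prop}\label{filling}
There are a self-dual Witt approximation $f$ over $\Q$, with $\ker f^*=\bigoplus_\alpha K_\alpha$ and $H^{n-1}(N_\alpha)\subset K_\alpha\subset H^{>0}(N_\alpha)$, and finite-dimensional compact metrizable spaces $F_\alpha\supset N_\alpha$, such that restriction is an isomorphism:
\[
\check H^*(F_\alpha)\xrightarrow{\ \simeq\ }\Lambda_\alpha=\Q\oplus K_\alpha^{<n-1}.
\]
Moreover $\Lambda_\alpha^\perp=\Lambda_\alpha$ in $H^*(N_\alpha)$.
\end{prop}
\begin{proof}
By (a) and (b), $N_\alpha$ has a minimal model $E\to\Omega(N_\alpha)$ graded by weight, with $E^0=\Q$. Define the \textit{excess} of a homogeneous element to be its weight minus its degree, and let $E_j$ be the part of excess $j$. Products add excesses and $d$ lowers excess by one. Let $J_\alpha$ and $K_\alpha$ be the parts of $H^*(N_\alpha)$ of excess $\leq0$ and $\geq1$, and let $J$ and $K$ be their sums over $\alpha$.

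The line $H^{n-1}(N_\alpha)$ injects into $H^n_c(X-\Sigma)$, which is pure of weight $n$. So it has excess exactly one. Products within $J$ have excess $\leq0$ and products within $K$ have excess $\geq2$. Hence $J$ and $K$ are both isotropic.

By the decomposition theorem \cite{BBD}, the intersection complex of $X$, normalized to be $\Q$ on $X-\Sigma$, is a summand of $R\pi_*\Q_Y$. Therefore $Z^*$ lies in the image of $H^*(\pi^{-1}T)=H^*(\Delta)$. Since $\Delta$ is compact, $H^i(\Delta)$ has weights at most $i$, and so $Z^*\subset J$. By (\ref{perp}), $Z^*$ is its own annihilator, so $Z^*=J$. Thus $K$ is an isotropic complement of $Z^*$, and $K^\perp=K$ by dimension. This provides $f$. The subspace $\Lambda_\alpha$ is isotropic and has the same dimension as $K_\alpha$, so it too is its own annihilator.

Let $B_1\subset E_1$ consist of the cocycles in degrees other than $n-1$ and the coboundaries in degree $n-1$. Put:
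\[
B=\Q\oplus B_1\oplus\bigoplus_{j\geq2}E_j .
\]
This is closed under $d$. It is closed under products, since two elements of positive excess multiply into excess at least two. Its cohomology maps isomorphically onto $\Lambda_\alpha$. Lemma \ref{compactum} now provides $F_\alpha$.
\end{proof}

\section{Global Construction}\label{Global}

\subsection{Duality}
Let $\iota:C_\bullet(N)\to C_\bullet(M)$ be the inclusion and $\mu$ the fundamental chain of $M$, with $\partial\mu=\nu$. As in \cite{Ge}, the algebraic intersection space of an approximation $f$ is $I_fX=C_\bullet(\iota f)$. It comes with chain maps $C_\bullet(M)\to I_fX\to C_\bullet(M,N)$.

\begin{thm}\label{duality}
For every $\bar p$ approximation $f$ over $R$, the formula:
\[
D(u,a)=\left(u\cap\mu,\ (-1)^{i+1}(u|_N,a)\right),\qquad (u,a)\in C^i(\iota f),
\]
defines a chain homotopy equivalence $D:C^\bullet(\iota f)\to(I_{f^\vee}X)_{n-\bullet}$. It commutes with both Lefschetz duality maps of $(M,N)$. Consequently, for every dual pair $(f,g)$ and every $R$-module $\Gamma$:
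\[
H^i(I_fX;\Gamma)\cong H_{n-i}(I_gX;\Gamma).
\]
\end{thm}
\begin{proof}
We have $(I_{f^\vee}X)_{n-i}=C_{n-i}(M)\oplus C^i(f)$, so the formula makes sense. It is a chain map, because:
\begin{align*}
\partial D(u,a)&=\left(\delta u\cap\mu+(-1)^iu\cap\nu+(-1)^{i+1}u\cap\nu,\ (-1)^{i}\delta(u|_N,a)\right)\\
&=D\delta(u,a).
\end{align*}
It maps the first of the following short exact sequences to the second:
\begin{gather*}
0\to C^i(M,N)\to C^i(\iota f)\to C^i(f)\to0,\\
0\to C_{n-i}(M)\to(I_{f^\vee}X)_{n-i}\to C^i(f)\to0.
\end{gather*}
On the left it is $-\cap\mu$, and on the right it is the identity up to sign. By Lefschetz duality and the five lemma it is a quasi-isomorphism of free complexes, hence a homotopy equivalence. Its composite with the projection to $C_{n-i}(M,N)$ is $(u,a)\mapsto u\cap\mu$, which is the other Lefschetz map.

Finally, a homotopy $g\simeq f^\vee e$ induces an equivalence $I_gX\to I_{f^\vee}X$ that commutes with the maps from $C_\bullet(M)$ and to $C_\bullet(M,N)$.
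\end{proof}

\subsection{Betti Numbers}
Since every approximation takes part in a duality, we can ask which Betti numbers occur. Work over a field, and put $L_i=\ker[H_i(N)\to H_i(M)]$ and $t_i=\dim(S_i(f)\cap L_i)$. The lower bound below is an analogue of the generic Betti numbers of \cite{AF}.

\begin{prop}
For a $\bar p$ approximation $f$ we have:
\[
\dim H_i(I_fX)=\dim H_i(M)-\dim Z_i^{\bar p}+t_i+t_{i-1}.
\]
The sequences $(t_i)$ that occur are exactly those with:
\[
\max(0,\dim L_i-\dim V_i^{\bar p})\leq t_i\leq\dim L_i-\dim(L_i\cap V_i^{\bar p}).
\]
When every $t_i$ is maximal, $H_i(I_fX)$ is isomorphic to the following space, which involves no choice:
\[
\ker\left[H_i(M)\to IH_i^{\bar p}(X)\right]\oplus\im\left[H_i(M)\to H_i(M,N)\right]\oplus\coker\left[IH_i^{\bar p}(X)\to H_i(M,N)\right].
\]
\end{prop}
\begin{proof}
The first formula follows from the long exact sequence of the cone. In each degree independently, $S_i(f)$ can be the kernel of any retraction $H_i(N)\to V_i^{\bar p}$. The restrictions of these retractions to $L_i$ are all the linear maps $L_i\to V_i^{\bar p}$ fixing $L_i\cap V_i^{\bar p}$. Their ranks take every value from $\dim(L_i\cap V_i^{\bar p})$ to $\min(\dim L_i,\dim V_i^{\bar p})$, which gives the range of $t_i$.

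By Mayer--Vietoris the first displayed summand is $V_i^{\bar p}/(L_i\cap V_i^{\bar p})$. The second has dimension $\dim H_i(M)-\dim H_i(N)+\dim L_i$. By the sequence of the pair $(X,T)$ the third is $L_{i-1}/(L_{i-1}\cap V_{i-1}^{\bar p})$. Adding dimensions finishes the proof.
\end{proof}

\subsection{Realization}
Over a field, we say that a pointed space $I\supset M$ \bi{realizes} $I_fX$ if there is an isomorphism $\widetilde H^*(I)\cong H^*(I_fX)$ commuting with the restrictions to $H^*(M)$. For compact metrizable spaces we use \v{C}ech cohomology and drop the accent. With $K=\ker f^*$, the sequence of the cone gives:
\begin{equation}\label{ext}
0\to\frac{H^{i-1}(N)}{K^{i-1}+\im H^{i-1}(M)}\to H^i(I_fX)\to\{x\in H^i(M): x|_N\in K\}\to0.
\end{equation}

\begin{thm}\label{realization}
Let $X$ be a compact complex algebraic variety of pure real dimension $n$, and $R=\Q$. There are a self-dual Witt approximation $f$ and a finite-dimensional compact metrizable space $\widehat X\supset M$ with the following properties.
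\begin{enumerate}[(i)]
\item $H^*(\widehat X)$ is finite-dimensional, $H^n(\widehat X)\cong H^n(M,N)$, and cup product followed by evaluation on $\mu$ is a nondegenerate pairing $H^i(\widehat X)\times H^{n-i}(\widehat X)\to\Q$.
\item Deleting from $\widehat X-M$ one open $n$-ball for each component of $N$, and identifying finitely many points to a base point, yields a space that realizes $I_fX$.
\end{enumerate}
\end{thm}
\begin{proof}
Take $f$ and $F_\alpha$ from Proposition \ref{filling}. Attaching a cylinder, we may assume $N_\alpha$ has a collar in $F_\alpha$. Let $F=\bigsqcup F_\alpha$, $\Lambda=\bigoplus\Lambda_\alpha$ and $\widehat X=M\cup_NF$.

Mayer--Vietoris gives finite-dimensionality. Since $H^{n-1}(F)=H^n(F)=0$, the map $H^n(M,N)=H^n(\widehat X,F)\to H^n(\widehat X)$ is an isomorphism.

Suppose $x\in H^i(\widehat X)$ pairs to zero with every class. Pairing with classes from $H^{n-i}(M,N)$ shows that $x|_M=0$. Then $x|_F=0$ as well, because $H^*(F)$ injects into $H^*(N)$. So $x=\delta\xi$ for some $\xi\in H^{i-1}(N)$, where $\delta$ is the Mayer--Vietoris connecting map. For $y\in H^{n-i}(\widehat X)$ we have:
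\[
0=\langle\delta\xi\cup y,\mu\rangle=\pm\langle\xi\cup y|_N,\nu\rangle.
\]
Let $\Lambda'$ be the image of $H^*(M)$ in $H^*(N)$, which is its own annihilator by Lefschetz duality. The classes $y|_N$ fill out $\Lambda\cap\Lambda'$. Hence:
\[
\xi\in(\Lambda\cap\Lambda')^\perp=\Lambda+\Lambda'=\ker\delta,
\]
and $x=0$. This proves (i).

Let $Q_\alpha$ be $F_\alpha$ minus a small open ball inside the collar. By the sequence of the pair $(F_\alpha,Q_\alpha)$, the only change in cohomology is that $H^{n-1}(Q_\alpha)=\Q$. The punctured collar has a class of degree $n-1$ that is nonzero on $N_\alpha$ and zero on the other end, and this class extends over $Q_\alpha$. So $\widetilde H^*(Q_\alpha)$ maps isomorphically onto $K_\alpha$.

Form the wedge $Q$ of the $Q_\alpha$ at points off $N$, and put $I=M\cup_NQ$. Then $\widetilde H^*(Q)\cong K$. Mayer--Vietoris places $\widetilde H^i(I)$ in a short exact sequence with the same outer terms as (\ref{ext}), which proves (ii).
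\end{proof}

\section{Worked out Examples}\label{Examples}

\subsection{Denotations and Assumptions}
We use two devices for producing singular spaces that are topological manifolds. For such spaces $IH^{\bar p}_*(T)=H_*(T)$ for every perversity.
\begin{enumerate}[-]
\item Let $C\subset\C P^3$ be the closure of the curve $(1:t^2:t^3:t^5)$. It is homeomorphic to $S^2$, has cusps at $t=0,\infty$, and carries a linear action of its regular part $\C^*$.
\item Let $g\geq0$ be an analytic function on a closed oriented manifold $Y$, whose zero set $\Sigma$ is a Morse--Bott submanifold of codimension three. Put $Y_g=\{(y,w)\in Y\times\R:w^3=g(y)\}$. This is homeomorphic to $Y$ and has singular set $\Sigma$ with link $S^2$, so it is a Witt space over every field.
\end{enumerate}

\subsection{Obstructions to Self-Duality}

\begin{ex}
For the quadric cone in $\C P^3$ we have $N=\R P^3$. The middle torsion group $\Z/2$ has no metabolizer, so there is no self-dual approximation over $\Z$.

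Next take $X=Y_g$ with $Y=\C P^2\times S^1$ and $g=|z_0|^2/|z|^2+1-\cos\theta$. Then $N$ is the nontrivial $S^2$-bundle over $S^2$, whose intersection form is odd. So there is no self-dual approximation over $\Z$ or over $\mathbb F_2$.

Both obstructions survive multiplication by $\C P^{2l-2}$. They therefore occur in all dimensions $4l$ and $4l+1$ with $l\geq1$. $\sslash$
\end{ex}

\subsection{Obstructions to Realization}

\begin{ex}\label{surface}
Let $X=C\times C$, and take any field and any perversity. The set $\Sigma$ is a cycle of four spheres, and we may take $M=(S^1)^2\times D^2$ and $N=(S^1)^2\times\partial D^2$. The space $H^1(T)=H^1(\Sigma)$ is one-dimensional, and its image $Z^1$ is spanned by the class $a$ pulled back from $\partial D^2$. By (\ref{perp}), $Z^2=(Z^1)^\perp=a\cup H^1(N)$.

If $K$ is a complement of $Z^*$ and $0\neq b\in K^1$, then $a\cup b$ is a nonzero element of $Z^2$. So $K$ is never an $H^*(T)$-submodule of $H^*(N)$.

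The kernel of $H^*(N)\to H^*(A)$ is such a submodule for any continuous map $A\to N$. Hence this irreducible projective surface has no topological intersection approximation in the sense of \cite{Ge}. The image of $\mathbb H^*(T;\mathcal S)\to H^*(N)$ is also such a submodule, for any complex of sheaves $\mathcal S$ extending the constant sheaf on $X-\Sigma$. So no approximation arises from a complex of sheaves in this way either. $\sslash$
\end{ex}

In the next two examples no space at all realizes a middle perversity algebraic intersection space, in either singular or \v{C}ech cohomology. By (\ref{ext}), a realization forces $\{x\in H^*(M):x|_N\in K\}$ to be closed under products and Bocksteins.

\begin{ex}
Let $k$ have characteristic $p>0$. Let $U\to\C P^1$ be the principal $\C^*$-bundle of degree $p$, and let $X=U\times_{\C^*}C$. This is a projective surface with regular part $U$. Here $M=L(p,1)\times[0,1]$, and $T$ consists of two disk bundles over $S^2$. Thus $Z^1=0$ and $Z^2=H^2(N)$, which forces $K^1=H^1(N)$ and $K^2=0$. The set above contains $H^1(M)$ and vanishes in degree two. But the Bockstein $H^1(M)\to H^2(M)$ is nonzero. So Theorem \ref{realization} fails in every positive characteristic. $\sslash$
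\end{ex}

\begin{ex}
View $Y=\mathbb HP^3$ as the space of complex $4\times2$ matrices $z$ of norm one, modulo $SU(2)$. Let $g=1-4\det(z^*z)$, which vanishes where the two singular values agree, and let $X=Y_g$. Shrinking the smaller singular value retracts $Y-\Sigma$ onto the rank one locus $\C P^3$. So $H^*(M)=k[x]/(x^4)$ with $|x|=2$, and Lefschetz duality gives $H^i(M)\cong H^i(N)$ for $i\leq4$.

If $x|_N$ extended over $T$, then $x$ would extend over $Y$, but $H^2(Y)=0$. So $Z^2=0$. The class $x^2$ does extend over $Y$, since up to sign it is the second Chern class of the tautological bundle. So $Z^4=H^4(N)$. The set above therefore contains $x$ but not $x^2$. Theorem \ref{realization} thus fails for real analytic Witt spaces, over every field. $\sslash$
\end{ex}

\section{Intersection Space Pairing}\label{Pairing}

Let $n=2m$ and let $f$ be a self-dual Witt approximation over $R$. We name the natural maps:
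\[
H^m(M,N)\xrightarrow{\ \kappa\ }H^m(I_fX)\xrightarrow{\ \rho\ }H^m(M).
\]
The \bi{Novikov form} is the nondegenerate cup product form on the image of $H^m(M,N;k)\to H^m(M;k)$. The following theorem refines \cite[Theorem 7.5]{Ge} in both the coefficients and the invariant. Rational Witt classes in depth one were computed in \cite{BaC} and \cite{Wr}.

\begin{thm}
The module $G=\oH^m(I_fX)$ carries a unimodular $(-1)^m$-symmetric form $b$ with:
\[
b(y,\kappa x)=\langle x\cup\rho y,\mu\rangle .
\]
Over $k$, every such form is Witt equivalent to the Novikov form. So is the middle cup product form of the space $\widehat X$ of Theorem \ref{realization}. In particular, when $k=\Q$ and $m$ is even, these forms have the Novikov signature.
\end{thm}
\begin{proof}
Theorem \ref{duality} gives an isomorphism $D:H^m(I_fX)\to H_m(I_fX)$. The form $b_0(y,y')=\langle y',Dy\rangle$ on $G$ is unimodular. Compatibility of $D$ with the two Lefschetz maps gives:
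\[
b_0(y,\kappa x)=\langle x\cup\rho y,\mu\rangle,\qquad b_0(\kappa x,y)=\langle\rho y\cup x,\mu\rangle.
\]
Let $G_1$ and $G_2$ be the saturations in $G$ of $\ker\rho$ and $\im\kappa$. By these formulas $b_0$ is $(-1)^m$-symmetric whenever one argument lies in $G_2$, and $G_1$ is the annihilator of $G_2$ on either side.

The kernel of $\rho$ is the image of $H^{m-1}(A_\bullet)$. The map $H^{m-1}(N)\to H^{m-1}(A_\bullet)$ is onto by the proof of Lemma \ref{dual}, and its composite into $H^m(I_fX)$ factors through $\kappa$. Hence $G_1\subset G_2$.

Choose splittings $G_2=G_1\oplus G_0$ and $G=G_2\oplus G_3$. The modules $G_1$ and $G_3$ have equal rank, and on $G_1\oplus G_0\oplus G_3$ the matrix of $b_0$ is:
\[
\begin{pmatrix}0&0&*\\0&\Theta&*\\ *&*&\Xi\end{pmatrix}.
\]
Its determinant does not depend on $\Xi$. Replacing $\Xi$ by zero gives the required form $b$.

For any form as in the statement we have $G_1\subset G_1^\perp=G_2$. The form is therefore Witt equivalent to the one it induces on $G_2/G_1$, and over $k$ this is the Novikov form. The same argument applies to $\widehat X$, since the proof of Theorem \ref{realization} shows that a class vanishing on $M$ comes from $H^m(M,N)$.
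\end{proof}

\end{document}
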